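\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exact insensitizing and null controls for heat equations\\ with disjoint control and observation regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

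\begin{document}
\maketitle

\begin{abstract}
We study two control problems for the heat equation in which the control region does not meet a second region $\Theta$. The first is the exact insensitizing problem of J.-L.~Lions, where $\Theta$ is the observation region. The second is the null controllability of two heat equations in cascade, where $\Theta$ is the coupling region. In dimensions two and three, we solve both problems for every smooth shape $\Theta$ with connected complement and almost every dilate of it that is compactly contained in the domain. The control region and the time are arbitrary, and no geometric control condition is assumed. For the first problem, ``almost every'' cannot be replaced by ``every''. The proof makes the dilation factor complex, and comes back to real values through the subharmonicity of products of singular values.
\end{abstract}

\tableofcontents

\section{Introduction}

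\subsection{Control problems with disjoint regions, framework}

We are interested in controls that have to act on a system through a region which they do not touch. Let $T>0$, let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be a bounded connected open set of class $C^2$. Let $\omega$ and $\Theta$ be nonempty open subsets of $\Omega$. Given a source $\xi\in L^2((0,T)\times\Omega)$, a control $h\in L^2((0,T)\times\omega)$ and $y^0\in L^2(\Omega)$, set
\[
J_h(y^0)=\frac12\int_0^T\!\!\int_\Theta y^2\,dx\,dt,
\qquad\text{where}\quad
\partial_ty-\Delta y=\xi+h\one_\omega,\quad y(0)=y^0 .
\]
Throughout, evolution equations in $\Omega$ carry homogeneous Dirichlet conditions. The following notion is due to J.-L.~Lions \cite{Lions}.

\begin{definition}
The control $h$ exactly insensitizes $J_h$ if the differential of $J_h$ at $y^0=0$ is zero.
\end{definition}

An integration by parts (see \cite{BF,dT}) shows that the gradient of $J_h$ at $0$ is $z(0)$, where
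\begin{equation}\label{FB}
\left\{\begin{array}{ll}
\partial_ty-\Delta y=\xi+h\one_\omega, & y(0)=0,\\
-\partial_tz-\Delta z=\one_\Theta\,y, & z(T)=0 .
\end{array}\right.
\end{equation}
Exact insensitizing therefore means $z(0)=0$. If both equations run forward in time, one gets the cascade system
\begin{equation}\label{FF}
\left\{\begin{array}{ll}
\partial_ty-\Delta y=h\one_\omega, & y(0)=y^0,\\
\partial_tz-\Delta z=\one_\Theta\,y, & z(0)=z^0 .
\end{array}\right.
\end{equation}
We address two questions.
\begin{enumerate}
\item[\bf Q1.] ({\bf exact insensitizing}) If $\xi$ vanishes fast enough at $t=0$, is there a control $h$ such that $z(0)=0$ in \eqref{FB}?
\item[\bf Q2.] ({\bf null controllability}) Given $y^0,z^0\in L^2(\Omega)$, is there a control $h$ such that $y(T)=z(T)=0$ in \eqref{FF}?
\end{enumerate}
Both answers are known to be positive when $\omega\cap\Theta\neq\emptyset$ \cite{dT,GBdT}. The case $\omega\cap\Theta=\emptyset$ is a long-standing problem, see Section~\ref{sec:biblio}. Ervedoza, Lissy and Privat \cite{ELP} met the same difficulty when insensitizing $J_h$ with respect to variations of $\Omega$. They proved an approximate controllability result for \eqref{FB} in the setting
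\begin{equation}\label{setting}
\omega\cap\Theta=\emptyset,\qquad\Theta\Subset\Omega,\qquad\Omega\setminus\overline\Theta\ \text{connected}.
\end{equation}
We prove exact controllability results in this setting.

\subsection{Main results}

We fix the shape of the observation region and let its size vary. From now on we assume that
\begin{equation}\tag{$\mathbf H$}\label{H}
\Theta\subset\R^d\text{ is a nonempty bounded open set of class }C^\infty,\text{ and }\R^d\setminus\overline\Theta\text{ is connected},
\end{equation}
and we set
\[
\Theta_\rho=\rho\,\Theta,\qquad I=\{\rho>0:\ \Theta_\rho\Subset\Omega\}.
\]
The origin, which is the centre of the dilations, can be placed anywhere. For $\rho\in I$ the set $\Omega\setminus\overline{\Theta_\rho}$ is connected, by the Mayer--Vietoris sequence for $\R^d=\Omega\cup(\R^d\setminus\overline{\Theta_\rho})$.

Both questions will be answered by means of one statement on the system
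\begin{equation}\label{sys}
-\sigma\partial_ty-\Delta y=h\one_\omega,\qquad-\partial_tz-\Delta z=\one_{\Theta_\rho}\,y,\qquad\sigma\in\{-1,1\}.
\end{equation}
The sign $\sigma=-1$ corresponds to \eqref{FB}, and $\sigma=1$ to \eqref{FF} with time reversed. We set $\beta=199$; this exponent has not been optimized.

\begin{proposition}\label{prop:main}
Assume \eqref{H}. There is a set $\mathcal Z\subset I$ of Lebesgue measure zero, depending only on $\Omega$ and $\Theta$, with the following property. Let $\rho\in I\setminus\mathcal Z$, let $\omega\subset\Omega\setminus\Theta_\rho$ be open and nonempty, and let $\sigma=\pm1$. There is $C>0$ such that, for all $T>0$ and $z^T\in L^2(\Omega)$, system \eqref{sys} has a solution with
\[
y(0)=y(T)=0,\qquad z(T)=z^T,\qquad z(0)=0,\qquad\|h\|_{L^2((0,T)\times\omega)}\leq Ce^{C/T^\beta}\|z^T\|_{L^2(\Omega)} .
\]
\end{proposition}

\begin{center}\fbox{\textbf{The exact insensitizing problem}}\end{center}

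\begin{theorem}\label{thm:insens}
Assume \eqref{H}. For almost every $\rho\in I$, namely for $\rho\notin\mathcal Z$, and for every nonempty open set $\omega\subset\Omega\setminus\Theta_\rho$, there is $M>0$ such that the following holds. For every $T>0$ and every $\xi$ with
\[
e^{M/t^\beta}\xi\in L^2((0,T)\times\Omega),
\]
there is $h\in L^2((0,T)\times\omega)$ that exactly insensitizes the functional $J_h$ with observation region $\Theta_\rho$. One can choose $h$ so that $y(T)$ is the same as in the absence of control.
\end{theorem}

The exceptional set cannot be removed, and it can be large in the sense of Baire.

\begin{proposition}\label{prop:sharp}
Let $d=3$, $\Omega=\{|x|<\pi\}$ and $\Theta=\{|x|<1\}$. For all $\rho$ in a dense $G_\delta$ subset of $I=(0,\pi)$ and all $T>0$, there is $\xi\in L^2((0,T)\times\Omega)$, vanishing for $t<T/2$, for which no control supported in $\Omega\setminus\Theta_\rho$ exactly insensitizes the functional $J_h$ with observation region $\Theta_\rho$.
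\end{proposition}

\begin{center}\fbox{\textbf{The cascade system}}\end{center}

\begin{theorem}\label{thm:cascade}
Assume \eqref{H}. Let $\rho\in I\setminus\mathcal Z$ and let $\omega\subset\Omega\setminus\Theta_\rho$ be any nonempty open set. Then system \eqref{FF} with coupling region $\Theta_\rho$ is null controllable in every time $T>0$, with controls satisfying
\[
\|h\|_{L^2((0,T)\times\omega)}\leq Ce^{C/T^\beta}\big(\|y^0\|_{L^2(\Omega)}+\|z^0\|_{L^2(\Omega)}\big),
\]
where $C$ does not depend on $T$, $y^0$, $z^0$.
\end{theorem}

\begin{remark}
By scaling, one may keep $\omega$ and $\Theta$ fixed and dilate $\Omega$ instead. Thus, if \eqref{setting} holds and $\Theta$ is smooth, {\bf Q1} and {\bf Q2} have a positive answer in $(1+s)\Omega$ for almost every small $s$. In the language of \cite{ELP}, this is the domain variation generated by the single vector field $\mathbf V(x)=x$.
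\end{remark}

Let us describe the proof. A solution of the adjoint system which is invisible from $\omega$ has a component supported in $\overline{\Theta_\rho}$. At frequency $\mu$, this component solves $(\Delta+\mu)(\Delta+\sigma\mu)v=0$ in $\Theta_\rho$ with clamped boundary conditions. One must show that sums of Dirichlet eigenfunctions of $\Omega$, with eigenvalues up to $\Lambda$, cannot imitate solutions of this interior problem. There are about $\Lambda^{d/2}$ such eigenvalues, too many to be separated one by one as in the method of moments. We proceed in three steps.
\begin{itemize}
\item We give $\rho$ a small imaginary part. The interior problem then becomes invertible at all the relevant high frequencies, and these frequencies are observable.
\item Logarithms of products of the largest singular values of the observation operator are subharmonic in $\rho$. It follows that, for most real $\rho$, only $O(\Lambda^{0.99})$ directions can be badly observed.
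\item These directions are few enough to be removed one by one, using a resolvent estimate with polynomial loss.
\end{itemize}

\subsection{Bibliographical comments}\label{sec:biblio}

When $\omega\cap\Theta\neq\emptyset$, approximate insensitizing controls were built by Bodart and Fabre \cite{BF}, and exact ones by de Teresa \cite{dT} under the condition $e^{M/t}\xi\in L^2$. For disjoint regions, approximate insensitizing was obtained by Micu, Ortega and de Teresa \cite{MOdT} in dimension one, and by Kavian and de Teresa \cite{KdT} in any dimension. Together with \cite{ELP}, these are the closest results to Theorem~\ref{thm:insens}. They rest on qualitative unique continuation.

For cascade systems we refer to the survey \cite{AK11}. With disjoint regions, null controllability is well understood in dimension one. It holds for nonzero nonnegative couplings such as $\one_\Theta$ \cite{RdT}, while a coupling that changes sign may create a minimal time \cite{AK16,LPT}. In higher dimension, positive results were deduced from the control of coupled wave equations by Alabau-Boussouira and L\'eautaud \cite{ABL} and Alabau-Boussouira \cite{AB}; see also \cite{DLL}. They require both regions to satisfy the geometric control condition. This excludes, for instance, every $\Theta\Subset\Omega$ when $\Omega$ is a ball. To our knowledge, no published result answers {\bf Q1} or {\bf Q2} for disjoint regions in a general domain of dimension $d\geq2$ without such a condition.

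Several of our tools come from elsewhere. The time iteration is that of Lebeau and Robbiano \cite{LR}, and sources are treated in the spirit of \cite{LTT}. Resolvent conditions for parabolic control are studied in \cite{DM}. Complex dilations go back to \cite{AC}. The use of subharmonicity is modelled on the theory of Lyapunov exponents, in particular on the work of Herman \cite{Herman} and of Goldstein and Schlag \cite{GS}. Lemma~\ref{lem:sector} is an elementary analogue of the eigenvalue-free regions known for the interior transmission problem \cite{HKOP}.

\subsection{Further comments and open problems}

\paragraph{Open problem \#1.} Do the theorems hold for $d\geq4$? The restriction $d\leq3$ is essential in the measure estimate \eqref{measure}, where the number of eigenvalues enters.

\paragraph{Open problem \#2.} Does Theorem~\ref{thm:cascade} hold for every $\rho\in I$? The obstruction behind Proposition~\ref{prop:sharp} is a real eigenvalue of the interior problem, and there is none when $\sigma=1$. Our averaging argument discards a null set all the same.

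\paragraph{Open problem \#3.} What happens when $\Theta$ has holes that $\omega$ does not meet? What are the optimal exponents in place of $\beta$?

\subsection{Outline}

Section~\ref{sec:res} introduces an auxiliary observation operator, holomorphic in $\rho$, and proves a resolvent estimate for it. Section~\ref{sec:spec} derives a spectral inequality for almost every real $\rho$. Section~\ref{sec:control} contains the proofs of the results stated above.

\section{A resolvent estimate near the observation region}\label{sec:res}

\subsection{Notation and classical results}

Let $A=-\Delta$ be the Dirichlet Laplacian in $\Omega$, with orthonormal eigenfunctions $e_l$ and eigenvalues $\lambda_l$. Let $E_L$ be the complex span of the $e_l$ with $\lambda_l\leq L$. Weyl's bound gives $\dim E_L\leq CL^{3/2}$ for $L\geq1$. We write $\|\cdot\|_V$ for the norm of $L^2(V)$, and $\|\cdot\|=\|\cdot\|_\Omega$. We use three classical facts.
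\begin{enumerate}
\item[(F1)] (\cite{LR,JL,FI,AEWZ}) For every nonempty open $V\subset\Omega$ there is $C$ such that $\|f\|\leq e^{C\sqrt L}\|f\|_V$ for $L\geq1$ and $f\in E_L$, and $\|e^{-TA}f\|\leq e^{C/T}\|e^{-tA}f\|_{(0,T)\times V}$ for $0<T\leq1$ and $f\in L^2(\Omega)$.
\item[(F2)] (Poisson's formula) Let $V\subset\R^m$ be open and $\mathcal K\subset V$ compact. Every harmonic $u\in L^2(V)$ extends holomorphically to a fixed complex neighbourhood of $\mathcal K$, where $|u|\leq C\|u\|_V$.
\item[(F3)] (Two-constants theorem) Let $\mathcal V\subset\CC^m$ be open and connected, $\mathcal K\subset\mathcal V$ compact, and $V\subset\mathcal V\cap\R^m$ a real ball. There are $C>0$ and $\alpha\in(0,1)$ such that $\sup_{\mathcal K}|u|\leq C(\sup_{\mathcal V}|u|)^{1-\alpha}\|u\|_V^\alpha$ for all bounded holomorphic $u$ on $\mathcal V$.
\end{enumerate}

Proposition~\ref{prop:main} is local in $\rho$. After replacing $\Theta$ by one of its dilates, we may assume $\Theta\Subset\Omega$, and it suffices to treat almost every $\rho\in(1-a,1+a)$ for some $a>0$. We fix $\sigma=\pm1$. In Sections~\ref{sec:res} and~\ref{sec:spec}, constants depend only on $\Omega$, $\Theta$ and the order of differentiation when one is indicated.

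Let $\delta$ be the signed distance to $\partial\Theta$, negative in $\Theta$, and let $U_s=\{\delta<s\}$. We take $r>0$ so small that $\delta$ is smooth on $\{|\delta|\leq6r\}$, that $U_{6r}\Subset\Omega$, and that the following standard Carleman estimate holds.

\begin{lemma}\label{lem:carleman}
If $r$ is small enough, there are $\gamma,\tau_0>0$ with $20\gamma r\leq1$ such that the weights $\phi_\pm=\pm\delta+\gamma\delta^2$ satisfy
\[
\tau^{3/2}\|e^{\tau\phi_\pm}u\|\leq\|e^{\tau\phi_\pm}(\Delta+\mu)u\|
\]
for all $\mu\in\CC$, $\tau\geq\max(\tau_0,|\mu|^{1/2})$, and $u\in H^2$ with compact support in $\{|\delta|<5r\}$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_\pm$. If $20\gamma r\leq1$, then on $\{|\delta|<5r\}$ we have $\frac12\leq|\nabla\phi|\leq\frac32$ and $\phi''\geq-C_0$, with $C_0$ independent of $\gamma$ and $r$. Since $\delta''\nabla\delta=0$, we also have $\phi''(\nabla\phi,\nabla\phi)\geq\gamma/2$.

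The symmetric part of $e^{\tau\phi}(\Delta+\mu)e^{-\tau\phi}$ is $S=\Delta+\tau^2|\nabla\phi|^2+\Re\mu$, and its antisymmetric part is $-2\tau\nabla\phi\cdot\nabla-\tau\Delta\phi+i\Im\mu$. Computing their commutator gives, for $v=e^{\tau\phi}u$,
\[
\|e^{\tau\phi}(\Delta+\mu)u\|^2\geq\|Sv\|^2+\int\Big(4\tau\phi''(\nabla v,\nabla\bar v)+4\tau^3\phi''(\nabla\phi,\nabla\phi)|v|^2-\tau\Delta^2\phi\,|v|^2\Big).
\]
As $\|\nabla v\|^2\leq\|Sv\|\|v\|+\frac{13}4\tau^2\|v\|^2$, the right-hand side is at least $\big((2\gamma-13C_0)\tau^3-C\tau^2\big)\|v\|^2$. Take $\gamma=7C_0+1$, then $r$ small and $\tau_0$ large.
\end{proof}

We set $U=U_{5r}$ and $W=\{3r<\delta<4r\}$.

\subsection{The operators $P$ and $Q$}

Let $L\geq1$ and $f\in E_L$. The function $\cosh(s\sqrt A)f$ is harmonic in $\Omega\times(-1,1)$. By (F2), $f$ extends holomorphically to a fixed complex neighbourhood of $\overline U$, where $|f|\leq e^{C\sqrt L}\|f\|$. Take $a$ small, with $(1+4a)^2\leq2$. For \emph{complex} $\rho$ with $|\rho-1|<4a$, we can define
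\[
Pf(x)=f(\rho x)\quad(x\in U),\qquad B=\rho^2A .
\]
For $m\geq0$, let
\[
\Gamma_m(x)=\frac{(-1)^m|x|^{2m-1}}{4\pi(2m)!}\ \text{ if }d=3,\qquad
\Gamma_m(x)=\frac{(-1)^{m+1}|x|^{2m}}{2\pi\,4^m(m!)^2}\Big(\log|x|-\sum_{i=1}^m\frac1i\Big)\ \text{ if }d=2 .
\]
Then $\Gamma_0$ is a fundamental solution of $-\Delta$, and $-\Delta\Gamma_m=\Gamma_{m-1}$ for $m\geq1$. On a fixed ball, the $L^1$ norm of $\Gamma_m$ is at most $C^{m+1}/(2m)!$. We set
\[
Qf=\sum_{m\geq0}\sigma^m\,\Gamma_m*(\one_\Theta PB^mf).
\]
Both $P$ and $Q$ depend holomorphically on $\rho$, and in $U$ we have
\begin{equation}\label{PQ}
-\Delta Pf=PBf,\qquad-\Delta Qf=\sigma QBf+\one_\Theta Pf .
\end{equation}
The restriction of $Qf$ to $W$ will serve as an observation. It does not involve $\omega$; in Section~\ref{sec:obs} we bound it by the true observation when $\rho$ is real.

Uniformly in $\rho$, for $L\geq1$ and $f\in E_L$,
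\begin{equation}\label{basic}
\|Pf\|_U+\|Qf\|_U\leq e^{C\sqrt L}\|f\|,\qquad\|f\|\leq e^{C\sqrt L}\|Pf\|_\Theta .
\end{equation}
The first bound follows from the definitions. For the second, apply (F3) to $x\mapsto f(\rho x)$ on a small complex ball centred at a point of $\Theta$. If $a$ is small, the concentric ball of half the radius contains $\rho^{-1}V$ for a fixed real ball $V\subset\Theta$. Hence $\|f\|_V\leq C(e^{C\sqrt L}\|f\|)^{1-\alpha}\|Pf\|_\Theta^\alpha$, and (F1) gives the claim.

\subsection{The interior problem}

Let $\cL(\mu)=(\Delta+\mu)(\Delta+\sigma\mu)$. We shall use estimates of the form
\begin{equation}\label{Res}
\|\Delta v\|_\Theta+L\|v\|_\Theta\leq\frac KL\,\|\cL(\mu)v\|_\Theta\qquad\text{for all }v\in H^4(\Theta)\cap H^2_0(\Theta).
\end{equation}
The next two lemmas provide them for nonreal and for real $\mu$.

\begin{lemma}\label{lem:sector}
There is $C$ such that, if $0<\eta\leq1$, $|\Im\mu|\geq\eta|\mu|$ and $|\mu|\geq C\eta^{-16}$, then every $v\in H^4(\Theta)\cap H^2_0(\Theta)$ satisfies
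\[
|v|_\mu:=\sum_{m=0}^4|\mu|^{2-m/2}\|\nabla^mv\|_\Theta\leq C\eta^{-4}\|\cL(\mu)v\|_\Theta .
\]
\end{lemma}

\begin{proof}
We begin with a half-space. After a Fourier transform in the tangential variables, with dual variable $k$, the operator becomes
\[
(\partial-\kappa_1)(\partial-\kappa_2)(\partial+\kappa_1)(\partial+\kappa_2)\ \text{ on }\R_+,\qquad\kappa_1^2=|k|^2-\mu,\quad\kappa_2^2=|k|^2-\sigma\mu,\quad\Re\kappa_i>0 .
\]
Put $R^2=|k|^2+|\mu|$, so that $|\kappa_i|\leq R$. If $|k|^2\geq2|\mu|$, then $\Re\kappa_i\geq(\Re\kappa_i^2)^{1/2}\geq R/\sqrt3$. Otherwise $\Re\kappa_i\geq|\Im\mu|/(2R)\geq\eta R/6$.

For $g\in H^1(\R_+)$, integration by parts gives $\|(\partial-\kappa_i)g\|_{\R_+}\geq\Re\kappa_i\,\|g\|_{\R_+}$. The same holds for $\partial+\kappa_i$ when $g(0)=0$. Both $\hat v$ and $(\partial+\kappa_2)\hat v$ vanish at $0$, so
\[
R^4\|\hat v\|_{\R_+}\leq C\eta^{-4}\|\widehat{\cL(\mu)v}\|_{\R_+}.
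\]
The equation and interpolation give the same bound for $R^{4-m}\|\partial^m\hat v\|_{\R_+}$, $m\leq4$. This proves the estimate in a half-space.

In $\Theta$, take a partition of unity $(\chi_i)$ with bounded overlap, supports of diameter at most $\ell=|\mu|^{-1/4}$, and $|\nabla^m\chi_i|\leq C\ell^{-m}$. Near a support that meets $\partial\Theta$, flatten the boundary by a map whose differential is within $C\ell$ of a rotation and whose higher derivatives are bounded. The half-space estimate gives
\[
|\chi_iv|_\mu\leq C\eta^{-4}\big(\|\cL(\mu)(\chi_iv)\|_\Theta+\ell\,|\chi_iv|_\mu\big).
\]
Since $\ell^{-1}|\mu|^{-1/2}=\ell$, the commutators satisfy $\sum_i\|[\cL(\mu),\chi_i]v\|_\Theta^2\leq C\ell^2|v|_\mu^2$. Summing squares, we get $|v|_\mu\leq C\eta^{-4}(\|\cL(\mu)v\|_\Theta+\ell|v|_\mu)$. The last term is absorbed when $|\mu|\geq C\eta^{-16}$.
\end{proof}

\begin{lemma}\label{lem:real}
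For $\Lambda$ large there is a set $\mathcal Z'_\Lambda\subset(1-a,1+a)$ of measure at most $C/\Lambda$ with the following property. If $\rho\in(1-a,1+a)\setminus\mathcal Z'_\Lambda$ and $\lambda_l\leq\Lambda$, then \eqref{Res} holds with $\mu=\rho^2\lambda_l$, $L=\Lambda$ and $K=\Lambda^7$.
\end{lemma}

\begin{proof}
Let $\sigma=1$. For real $\mu$ and $v\in H^2_0(\Theta)$, Rellich's identity reads
\[
\Re\int_\Theta(\Delta+\mu)v\,\Big(x\cdot\nabla\bar v+\frac d2\bar v\Big)=-\|\nabla v\|_\Theta^2 .
\]
With Poincar\'e's inequality it gives $\|v\|_\Theta\leq C\|(\Delta+\mu)v\|_\Theta$. Since $\|(\Delta+\mu)v\|_\Theta^2=\int_\Theta\cL(\mu)v\,\bar v$, both norms are at most $C\|\cL(\mu)v\|_\Theta$. We can take $\mathcal Z'_\Lambda=\emptyset$.

Let $\sigma=-1$, so that $\cL(\mu)=\Delta^2-\mu^2$. Denote by $\nu_m^2$, with $\nu_m>0$, the eigenvalues of the clamped plate in $\Theta$. By the min-max principle, $\nu_m$ is at least the $m$-th Dirichlet eigenvalue of $\Theta$. Let $\mathcal Z'_\Lambda$ be the set of $\rho$ such that $|\rho^2\lambda_l-\nu_m|\leq\Lambda^{-4}$ for some $m$ and some $\lambda_l\leq\Lambda$. At most $C\Lambda^3$ pairs $(l,m)$ contribute, each with measure at most $C\Lambda^{-4}$. Outside this set, the spectral theorem gives $\|v\|_\Theta\leq C\Lambda^4\|\cL(\mu)v\|_\Theta$. We conclude with the identity $\|\Delta v\|_\Theta^2=\int_\Theta\cL(\mu)v\,\bar v+\mu^2\|v\|_\Theta^2$.
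\end{proof}

\subsection{The resolvent estimate}

Fix $\varepsilon=10^{-3}$. The important feature of the next statement is that the first term on the right of \eqref{hautus} carries no exponential factor.

\begin{proposition}\label{prop:hautus}
There are $C$ and $L_0$ such that the following holds. Let $|\rho-1|<4a$, $L\geq L_0$, $L^{3/4}\leq w\leq4L$ and $|\mu_0|\leq2L$. Let $F\subset E_L$ be spanned by eigenfunctions $e_l$ with $|\rho^2\lambda_l-\mu_0|\leq w/2$. Set
\[
X=\frac{B-\mu_0}w,\qquad n_0=\lceil w^{2/3}L^\varepsilon\rceil,\qquad\cN(f)=\sup_{i\geq0}\big(\|PX^if\|_\Theta+L\|QX^if\|_\Theta\big)\quad(f\in F).
\]
If $|\mu|\leq2L$ and \eqref{Res} holds with $1\leq K\leq L^7$, then
\begin{equation}\label{hautus}
\cN(f)\leq C\,\frac KL\,\cN\big((B-\mu)f\big)+e^{n_0}\max_{0\leq i\leq2n_0}\|QX^if\|_W\qquad\text{for all }f\in F .
\end{equation}
\end{proposition}

Since $\|Xf\|\leq\frac12\|f\|$ on $F$, the bounds \eqref{basic} give
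\begin{equation}\label{equiv}
e^{-C\sqrt L}\|f\|\leq\cN(f)\leq e^{C\sqrt L}\|f\| .
\end{equation}

\begin{proof}
Let $\cM(f)=\cN(f)+e^{n_0}\sup_{i\geq0}\|QX^if\|_W$. For each of the norms $\cN$ and $\cM$, the operator $X$ has norm at most $1$ and $B$ has norm at most $6L$. Set
\[
\tau_1=C_1w^{2/3}\geq C_1\sqrt L,\qquad\tau_2=\tau_1L^{\varepsilon/2},
\]
where $C_1\geq2$ is a large constant. We show that $Qf$ is smooth at scale $1/\tau_1$ on each side of $\partial\Theta$, and that it decays outside $\Theta$ at the shorter scale $1/\tau_2$. This forces its Cauchy data on $\partial\Theta$ to be negligible, so that \eqref{Res} can be applied.

\paragraph{First step: regularity of $Pf$.}
Let $\chi=\chi_1(\tau_1\delta)\chi_2(\delta)$, with fixed smooth cutoffs such that $\chi_1=0$ on $(-\infty,-2]$, $\chi_1=1$ on $[-1,\infty)$, $\chi_2=1$ on $(-\infty,r]$ and $\chi_2=0$ on $[2r,\infty)$. Put $Y(f)=\|e^{\tau_1\phi_-}\chi Pf\|$. By \eqref{PQ}, $(\Delta+\mu_0)Pf=-wPXf$, so Lemma~\ref{lem:carleman} gives
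\[
\tau_1^{3/2}Y(f)\leq wY(Xf)+\|e^{\tau_1\phi_-}[\Delta,\chi]Pf\| .
\]
The commutator is supported in two layers. In $\{-2\leq\tau_1\delta\leq-1\}$ the weight is bounded. Caccioppoli's inequality at scale $1/\tau_1$ bounds this contribution by
\[
C\big(\tau_1^2\|Pf\|_\Theta+\|PBf\|_\Theta\big)\leq C\tau_1^2\cN(f).
\]
In $\{r\leq\delta\leq2r\}$ the weight is at most $e^{-\tau_1r/2}$. By Caccioppoli's inequality, \eqref{basic} and \eqref{equiv}, this contribution is at most $e^{-\tau_1r/2+C\sqrt L}\cN(f)$. We fix $C_1$ so that it is at most $\cN(f)$.

Since $\tau_1^{3/2}\geq2w$, we obtain $Y(f)\leq\frac12Y(Xf)+C\tau_1^{1/2}\cN(f)$. Iterating, and using $X^if\to0$, gives $Y(f)\leq C\tau_1^{1/2}\cN(f)$. Applied to $B^if$, this shows that
\[
\|\Delta^iPf\|_{U_{1/\tau_1}}\leq C_i\,\tau_1^{2i+1/2}\cN(f)\qquad(i\geq0).
\]
Interior elliptic estimates on balls of radius $1/\tau_1$ then yield
\begin{equation}\label{regP}
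\|Pf\|_{H^{2m}(\Theta)}\leq C_m\tau_1^{2m+1/2}\cN(f)\qquad(m\geq0).
\end{equation}

\paragraph{Second step: decay of $Qf$ outside $\Theta$.}
Now let $\chi$ be a fixed cutoff supported in $\{|\delta|<5r\}$, equal to $1$ on $\{-r\leq\delta\leq3r\}$, with $\operatorname{supp}\nabla\chi\subset\Theta\cup W$. Put $Z(f)=\|e^{\tau_2\phi_+}\chi Qf\|$. We have
\[
(\Delta+\sigma\mu_0)Qf=-\sigma wQXf-\one_\Theta Pf,
\]
and $\phi_+\leq0$ on $\Theta\cap\operatorname{supp}\chi$. Lemma~\ref{lem:carleman}, with Caccioppoli's inequality in $\Theta$ and in $W$, gives for $L$ large
\[
\tau_2^{3/2}Z(f)\leq wZ(Xf)+C\cN(f)+CLe^{C\tau_2}\sup_{i\geq0}\|QX^if\|_W\leq wZ(Xf)+C\cM(f).
\]
The same iteration as before shows that $Z(f)\leq C\cM(f)$. Hence
\begin{equation}\label{decay}
\|e^{\tau_2\delta}Qf\|_{U_{3r}\setminus\Theta}\leq C\cM(f).
\end{equation}

\paragraph{Third step: the Cauchy data of $Qf$.}
We recall the regularity theorem for transmission problems \cite[Theorem~4.20]{McLean}: if $u\in H^2_{\rm loc}$ and $\Delta u$ is of class $H^m$ on each side of a smooth hypersurface, then $u$ is locally of class $H^{m+2}$ on each side up to the hypersurface, with the corresponding estimate. By \eqref{PQ}, \eqref{regP}, \eqref{decay} and induction on $m$, it gives for every $s\in(0,3r)$
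\begin{equation}\label{regQ}
\|Qf\|_{H^{2m}(\Theta)}+\|Qf\|_{H^{2m}(U_s\setminus\overline\Theta)}\leq C_{m,s}\,\tau_1^{2m}\cM(f).
\end{equation}
Let $V=U_r\setminus\overline\Theta$ and $\ell=(\tau_1\tau_2)^{-1/2}$, so that $\ell\tau_2=L^{\varepsilon/4}$ and $\ell\tau_1=L^{-\varepsilon/4}$. Taylor's formula gives
\[
\|g\|_{(0,\ell)}\leq C_m\big(\|g\|_{(\ell,2\ell)}+\ell^{2m}\|g^{(2m)}\|_{(0,2\ell)}\big).
\]
We apply this along the outer normals to $\partial\Theta$. With \eqref{decay} and \eqref{regQ}, we get
\[
\|Qf\|_V\leq C_m\big(e^{-L^{\varepsilon/4}}+L^{-m\varepsilon/2}\big)\cM(f).
\]
Take $m$ large and interpolate with the $H^8$ bound in \eqref{regQ}. This gives $\|Qf\|_{H^4(V)}\leq CL^{-10}\cM(f)$.

Extend $Qf|_V$ to a function $\tilde u\in H^4(\R^d)$ of comparable norm. Then $Qf-\tilde u$ belongs to $H^2(U_r)$ and vanishes in $V$. Its restriction $v$ to $\Theta$ therefore satisfies
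\begin{equation}\label{clamp}
v\in H^4(\Theta)\cap H^2_0(\Theta),\qquad\|Qf-v\|_{H^4(\Theta)}\leq CL^{-10}\cM(f).
\end{equation}

\paragraph{Last step: the interior estimate.}
Let $g=(B-\mu)f$. In $\Theta$, the equations \eqref{PQ} give
\[
(\Delta+\sigma\mu)Qf=-Pf-\sigma Qg,\qquad\cL(\mu)Qf=(1+\sigma)Pg+QBg-\sigma\mu Qg .
\]
By the second identity and \eqref{clamp}, $\|\cL(\mu)v\|_\Theta\leq C\cN(g)+CL^{-8}\cM(f)$. We apply \eqref{Res} to $v$, return to $Qf$ by \eqref{clamp}, and recover $Pf$ from the first identity. Since $1\leq K\leq L^7$, this yields
\[
\|Pf\|_\Theta+L\|Qf\|_\Theta\leq C\frac KL\cN(g)+CL^{-2}\cM(f).
\]
Replacing $f$ by $X^if$ shows that the same bound holds for $\cN(f)$. Finally, for $i>2n_0$ and $L$ large,
\[
e^{n_0}\|QX^if\|_W\leq(e/4)^{n_0}e^{C\sqrt L}\cN(f)\leq\cN(f).
\]
Thus $\cM(f)\leq2\cN(f)+e^{n_0}\max_{i\leq2n_0}\|QX^if\|_W$, and \eqref{hautus} follows for $L$ large.
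\end{proof}

\section{A spectral inequality for almost every size}\label{sec:spec}

For $\Lambda\geq1$, $m\geq0$ and $f\in E_\Lambda$, define the seminorm
\[
[f]_m=\sup\big\{\|Q\,p(A)f\|_W:\ p\in\CC[x],\ \deg p\leq m,\ |p|\leq1\text{ on }[0,\Lambda]\big\}.
\]
It depends on $\rho$ and $\Lambda$. If $|p|\leq1$ on $[0,\Lambda]$, then $[p(A)f]_m\leq[f]_{m+\deg p}$. Set $\theta=199/200$. The aim of this section is the following result.

\begin{proposition}\label{prop:spec}
For almost every $\rho\in(1-a,1+a)$, and for all sufficiently large $\Lambda$ that are powers of $2$,
\begin{equation}\label{spec}
\|f\|\leq e^{\Lambda^\theta}[f]_{\Lambda^\theta}\qquad\text{for all }f\in E_\Lambda .
\end{equation}
\end{proposition}

In the proof $\Lambda$ is large, and
\[
\eta=\Lambda^{-1/40},\qquad H=\Lambda^{1/2+3\varepsilon},\qquad n=\lfloor\Lambda^{0.9}\rfloor,\qquad j=\lceil\Lambda^{0.99}\rceil .
\]
We denote by $F_\Lambda$ the span of the $e_l$ with $\sqrt\Lambda<\lambda_l\leq\Lambda$, and by $D$ its dimension.

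\subsection{Complex dilations}

\begin{lemma}\label{lem:complex}
If $|\Re\rho-1|\leq a$ and $\Im\rho=\eta$, then $\|f\|\leq e^H[f]_n$ for all $f\in F_\Lambda$.
\end{lemma}

\begin{proof}
We first treat one spectral window. Let $\lambda\in[\sqrt\Lambda,\Lambda]$, and set
\[
L=2\lambda,\qquad w=L^{3/4},\qquad\mu=\mu_0=\rho^2\lambda,\qquad b=\lambda^{1/2+2\varepsilon}.
\]
Let $F$ be the span of the $e_l\in F_\Lambda$ with $|\lambda_l-\lambda|\leq w/4$. We have $|\Im\mu|\geq\eta|\mu|$ and $|\mu|\geq\sqrt\Lambda/2\geq C\eta^{-16}$. By Lemma~\ref{lem:sector}, \eqref{Res} holds with $K=C\eta^{-4}\leq CL^{1/5}$.

We apply Proposition~\ref{prop:hautus}, in which $n_0=\lceil L^{1/2+\varepsilon}\rceil$. Since $\cN((B-\mu)g)\leq w\,\cN(g)$ and $Kw/L\leq CL^{-1/20}$, the first term on the right of \eqref{hautus} is absorbed. Moreover, $X^i$ is a polynomial of degree $i$ in $A$, bounded by $\Lambda^i$ on $[0,\Lambda]$. Using \eqref{equiv} and $\Lambda\leq\lambda^2$, we find
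\begin{equation}\label{window}
\|g\|\leq e^{C\sqrt L}e^{n_0}\Lambda^{2n_0}[g]_{2n_0}\leq e^b[g]_{2n_0}\qquad\text{for all }g\in F .
\end{equation}

Now let $f=\sum f_le_l\in F_\Lambda$ be nonzero. By \eqref{basic}, $\|Qe_l\|_W\leq e^{C_2\sqrt{\lambda_l}}$ for some $C_2$. We normalize $f$ by $\max_l|f_l|e^{C_2\sqrt{\lambda_l}}=1$, and take for $\lambda$ an eigenvalue at which the maximum is attained. In particular $\|f\|\leq\sqrt D$.

Let $\mathsf T_m$ be the Chebyshev polynomials. With $w'=w/4$ and $m=\lceil4b\Lambda/w'\rceil$, set
\[
p(x)=\frac{\mathsf T_m\big(1+2(w'^2-(x-\lambda)^2)/\Lambda^2\big)}{\mathsf T_m\big(1+2w'^2/\Lambda^2\big)} .
\]
The denominator is at least $\frac12e^{mw'/\Lambda}\geq e^{3b}$. Hence $p(\lambda)=1$, $|p|\leq1$ on $[0,\Lambda]$, and $|p(x)|\leq e^{-3b}$ for $x\in[0,\Lambda]$ with $|x-\lambda|\geq w'$. Also
\[
\deg p+2n_0\leq C\Lambda\lambda^{-1/4+2\varepsilon}\leq C\Lambda^{7/8+\varepsilon}\leq n .
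\]
Write $p(A)f=g+g'$ with $g\in F$ and $g'\perp F$. Then $\|g\|\geq e^{-C_2\sqrt\lambda}$ and $[g']_{2n_0}\leq De^{-3b}$. By \eqref{window},
\[
e^{-C_2\sqrt\lambda}\leq e^b[f]_n+De^{-2b}.
\]
Since $D\leq C\lambda^3$, this gives $1\leq e^{2b}[f]_n$. Therefore $\|f\|\leq e^{3b}[f]_n\leq e^H[f]_n$.
\end{proof}

\subsection{Return to real dilations}

\begin{lemma}\label{lem:shift}
Let $0<\eta\leq a$, and let $u$ be subharmonic in $\{|\zeta-1|<4a\}$, with $u\leq M$ and $u(1+i\eta)\geq-M$. Then
\[
\int_{1-a}^{1+a}|u(\rho+i\eta)-u(\rho)|\,d\rho\leq C\eta M .
\]
\end{lemma}

\begin{proof}
By Riesz's theorem, $M-u$ is the sum of a nonnegative harmonic function and the Green potential of a measure $\nu\geq0$. Both are at most $2M$ at $1+i\eta$. Hence $\nu(\{|\zeta-1|<3a\})\leq CM$. By Harnack's inequality,
\[
u(\zeta)=\int_{|\zeta'-1|<3a}\log|\zeta-\zeta'|\,d\nu(\zeta')+\tilde u(\zeta),\qquad|\nabla\tilde u|\leq CM\ \text{ on }\{|\zeta-1|\leq2a\}.
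\]
It remains to note that, for every $\zeta'$,
\[
\int_\R\Big|\log\frac{|\rho+i\eta-\zeta'|}{|\rho-\zeta'|}\Big|\,d\rho=\pi\,\Big||\eta-\Im\zeta'|-|\Im\zeta'|\Big|\leq\pi\eta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:codim}
There is a set $\mathcal Z''_\Lambda\subset(1-a,1+a)$ of measure at most $C\Lambda^{-1/500}$ with the following property. For every $\rho\in(1-a,1+a)\setminus\mathcal Z''_\Lambda$, there is a subspace $G\subset E_\Lambda$ of codimension at most $2j$ such that
\[
\|g\|\leq e^{2j}[g]_n\qquad\text{for all }g\in G .
\]
\end{lemma}

\begin{proof}
The codimension of $F_\Lambda$ in $E_\Lambda$ is at most $C\Lambda^{3/4}\leq j$. If $D\leq j$ we take $G=\{0\}$, so assume $D>j$. For $|\rho-1|<4a$, consider the holomorphic family of operators
\[
\cC(\rho):F_\Lambda\to L^2(W)^{n+1},\qquad\cC(\rho)f=\big(Q\,\mathsf T_i(2A/\Lambda-1)f\big)_{0\leq i\leq n}.
\]
Expanding polynomials in the Chebyshev basis, we see that $[f]_n\leq\sqrt2\,\|\cC(\rho)f\|$ and $\|\cC(\rho)f\|\leq\sqrt{n+1}\,[f]_n$.

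Let $s_1(\rho)\geq\dots\geq s_D(\rho)$ be the singular values of $\cC(\rho)$. By \eqref{basic}, $s_1\leq e^{2H}$ in the whole disc. By Lemma~\ref{lem:complex}, $s_D(\rho+i\eta)\geq e^{-2H}$ for $\rho\in(1-a,1+a)$. For $m\leq D$, the function
\[
u_m=\log(s_1\cdots s_m)=\log\big\|\textstyle\bigwedge^m\cC\big\|
\]
is subharmonic, as the logarithm of the norm of a holomorphic map. Lemma~\ref{lem:shift} applies to it with $M=2DH$. Hence $u=u_D-u_{D-j}$, which is finite almost everywhere on the real interval, satisfies
\[
\int_{1-a}^{1+a}|u(\rho+i\eta)-u(\rho)|\,d\rho\leq C\eta DH .
\]
Note that $u$ is the logarithm of the product of the $j$ smallest singular values.

Let $\mathcal Z''_\Lambda$ be the set of $\rho\in(1-a,1+a)$ with $s_{D-j+1}(\rho)<e^{-j}$. Almost everywhere on this set, $u(\rho)\leq-j^2$, whereas $u(\rho+i\eta)\geq-2jH\geq-j^2/2$. Since $D\leq C\Lambda^{3/2}$,
\begin{equation}\label{measure}
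|\mathcal Z''_\Lambda|\leq C\,\frac{\eta DH}{j^2}\leq C\Lambda^{-0.025+1.5+0.503-1.98}=C\Lambda^{-1/500}.
\end{equation}
For $\rho\notin\mathcal Z''_\Lambda$, let $G$ be spanned by the first $D-j+1$ singular vectors. On $G$ we have $\|g\|\leq e^j\|\cC(\rho)g\|\leq e^{2j}[g]_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spec}}

By the Borel--Cantelli lemma, almost every $\rho$ avoids $\mathcal Z'_\Lambda\cup\mathcal Z''_\Lambda$ for all large powers $\Lambda$ of $2$. Fix such $\rho$ and $\Lambda$, and let $f\in E_\Lambda$.

The $2j+1$ vectors $f,Af,\dots,A^{2j}f$ are linearly dependent modulo $G$. So $p(A)f\in G$ for some nonzero polynomial $p$ of degree at most $2j$. Up to a constant, which we discard, $p$ is a possibly empty product of factors
\[
q_\zeta(x)=\frac{x-\zeta}{\Lambda+|\zeta|},
\]
each bounded by $1$ on $[0,\Lambda]$. Write $p=p_1p_2$, where $p_1$ collects the factors such that $|\zeta-\lambda_l|\leq\Lambda^{-7}$ for some $\lambda_l\leq\Lambda$.

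Each factor of $p_2$ has modulus at least $\Lambda^{-9}$ at every $\lambda_l\leq\Lambda$. Hence, by Lemma~\ref{lem:codim},
\begin{equation}\label{far}
\|p_1(A)f\|\leq\Lambda^{18j}\|p(A)f\|\leq\Lambda^{18j}e^{2j}[f]_{n+2j}.
\end{equation}

Now let $q_\zeta$ be a factor of $p_1$, with $|\zeta-\lambda_l|\leq\Lambda^{-7}$. By Lemma~\ref{lem:real}, we can apply Proposition~\ref{prop:hautus} with
\[
L=\Lambda,\quad w=4\Lambda,\quad\mu_0=0,\quad F=E_\Lambda,\quad\mu=\rho^2\lambda_l,\quad K=\Lambda^7 .
\]
The norm $\cN$ is then the same for all factors, and $2n_0\leq n$. We obtain $\cN(g)\leq C\Lambda^6\cN((A-\lambda_l)g)+e^n[g]_n$ for $g\in E_\Lambda$. Replacing $\lambda_l$ by $\zeta$ creates a term $C\Lambda^{-1}\cN(g)$, which is absorbed. Thus
\[
\cN(g)\leq\Lambda^8\,\cN\big(q_\zeta(A)g\big)+2e^n[g]_n\qquad\text{for all }g\in E_\Lambda .
\]
Using this inequality once for each factor of $p_1$, we find
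\[
\cN(f)\leq\Lambda^{16j}\Big(\cN\big(p_1(A)f\big)+4je^n[f]_{n+2j}\Big).
\]
Together with \eqref{equiv} and \eqref{far}, this gives $\|f\|\leq\Lambda^{Cj}[f]_{3j}$. Since $j\log\Lambda=o(\Lambda^\theta)$, \eqref{spec} follows. \qed

\section{The control problems}\label{sec:control}

In Sections~\ref{sec:obs} and~\ref{sec:LR}, we fix a real $\rho$ for which Proposition~\ref{prop:spec} holds, and a nonempty open set $\omega\subset\Omega\setminus\Theta_\rho$. Constants may now depend on both.

\subsection{Observability of low frequencies}\label{sec:obs}

\begin{proposition}\label{prop:obs}
Let $\Lambda$ be a sufficiently large power of $2$, and let $\tau=\Lambda^{\theta-1}$. Let $f\in E_\Lambda$ and $\varphi(t)=e^{-tA}f$. Then every solution $\psi\in C([0,\tau];L^2(\Omega))$ of
\begin{equation}\label{adj}
\sigma\partial_t\psi+A\psi=\one_{\Theta_\rho}\varphi
\end{equation}
satisfies $\|f\|\leq e^{C\Lambda^\theta}\|\psi\|_{(0,\tau)\times\omega}$.
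\end{proposition}

\begin{proof}
Set $\cJ=\|\psi\|_{(0,\tau)\times\omega}$, and let $\mathbb D_s$ be the complex disc $\{|t-\tau/2|<s\tau\}$.

\paragraph{First step: a global bound.}
The function $\psi$ is a solution of the homogeneous equation plus a term of norm at most $\|f\|$. Let $t_0=\tau/4$ if $\sigma=1$, and $t_0=3\tau/4$ if $\sigma=-1$. By (F1), $\|\psi(t_0)\|\leq e^{C/\tau}(\cJ+\|f\|)$. Duhamel's formula along the segment from $t_0$ to $t$ extends $\psi$ holomorphically to $\mathbb D_{1/4}$, with
\[
\|\psi(t)\|\leq e^{C/\tau}(\cJ+\|f\|)\qquad(t\in\mathbb D_{1/4}).
\]

\paragraph{Second step: smallness around $\Theta_\rho$.}
In $\Omega\setminus\overline{\Theta_\rho}$ we have $\Delta\psi=\sigma\partial_t\psi$. For $t\in\mathbb D_{1/5}$, the function
\[
(x,s)\longmapsto\sum_{m\geq0}\frac{s^{2m}}{(2m)!}(-\sigma\partial_t)^m\psi(t,x)
\]
is therefore harmonic in $(\Omega\setminus\overline{\Theta_\rho})\times(-1,1)$. By Cauchy's estimates, its $L^2$ norm is at most $e^{C/\tau}(\cJ+\|f\|)$.

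Since $\Omega\setminus\overline{\Theta_\rho}$ is connected, it contains a connected compact set $\mathcal K$ that contains $\rho\{r\leq\delta\leq2r\}$ and a ball of $\omega$. By (F2), $\psi$ is holomorphic and bounded by $e^{C/\tau}(\cJ+\|f\|)$ on the product of $\mathbb D_{1/5}$ with a fixed complex neighbourhood of $\mathcal K$. We apply (F3) in the variables $((t-\tau/2)/\tau,x)$, and then Cauchy's estimates in $x$. This gives
\begin{equation}\label{small}
\sup_{\mathbb D_{1/6}\times\mathcal K}\big(|\psi|+|\nabla\psi|\big)\leq e^{C/\tau}\mathcal E,\qquad\mathcal E:=(\cJ+\|f\|)^{1-\alpha}\cJ^\alpha,
\end{equation}
with $\alpha\in(0,1)$ independent of $\Lambda$.

\paragraph{Third step: comparison with $Q$.}
Let $\tilde\psi(t,x)=\rho^{-2}\psi(t,\rho x)$ and $\mathcal D=-\sigma\rho^2\partial_t$, so that $\mathcal DP\varphi=\sigma PB\varphi$. Let $\chi\in C_c^\infty(U_{2r})$ be equal to $1$ on $U_r$. Then
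\[
(-\Delta-\mathcal D)(\chi\tilde\psi)=\one_\Theta P\varphi-[\Delta,\chi]\tilde\psi .
\]
Apply the operator $\sum_m\Gamma_m*\mathcal D^m$ to both sides, for $t\in\mathbb D_{1/8}$. All the series converge in $L^2(U)$, by Cauchy's estimates and the bound on $\Gamma_m$. On the left the sum telescopes, because $\chi\tilde\psi$ has compact support and $-\Delta\Gamma_m=\Gamma_{m-1}$. We obtain
\[
\chi\tilde\psi=Q\varphi-\sum_{m\geq0}\Gamma_m*\mathcal D^m[\Delta,\chi]\tilde\psi .
\]
As $\chi=0$ on $W$, \eqref{small} gives
\[
\|Q\varphi(t)\|_W\leq e^{C/\tau}\mathcal E\sum_{m\geq0}\frac{m!}{(2m)!}\Big(\frac C\tau\Big)^m\leq e^{C'/\tau}\mathcal E\qquad(t\in\mathbb D_{1/8}).
\]

\paragraph{Last step: use of the spectral inequality.}
Let $g=\varphi(\tau/2)$. For $i\leq\Lambda^\theta=\tau\Lambda$, Cauchy's estimates give
\[
\|Q(A/\Lambda)^ig\|_W\leq i!\Big(\frac8{\tau\Lambda}\Big)^ie^{C/\tau}\mathcal E\leq8^ie^{C/\tau}\mathcal E .
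\]
The coefficients of a polynomial of degree $m$ that is bounded by $1$ on $[0,1]$ are at most $C^m$. Since $1/\tau\leq\Lambda^\theta$, it follows that $[g]_{\Lambda^\theta}\leq e^{C\Lambda^\theta}\mathcal E$. By \eqref{spec} and $\|f\|\leq e^{\tau\Lambda/2}\|g\|$,
\[
\|f\|\leq e^{C\Lambda^\theta}(\cJ+\|f\|)^{1-\alpha}\cJ^\alpha .
\]
Distinguishing the cases $\|f\|\leq\cJ$ and $\|f\|>\cJ$, we get the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:LR}

All functions are now real valued. Let $\Lambda$ and $\tau$ be as in Proposition~\ref{prop:obs}, and let $z_1\in L^2(\Omega)$. On the space of restrictions to $(0,\tau)\times\omega$ of the solutions of \eqref{adj} with $f\in E_\Lambda$, the linear form $\psi\mapsto-\langle z_1,\varphi(\tau)\rangle$ is well defined and has norm at most $e^{C\Lambda^\theta}\|z_1\|$. It is represented by some $h\in L^2((0,\tau)\times\omega)$ with the same bound.

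Solve \eqref{sys} on $(0,\tau)$ with this control and $z(\tau)=z_1$, taking $y(0)=0$ if $\sigma=-1$ and $y(\tau)=0$ if $\sigma=1$. Integration by parts gives
\[
-\langle z_1,\varphi(\tau)\rangle=-\sigma\big[\langle y,\psi\rangle\big]_0^\tau+\int_0^\tau\!\!\int_{\Theta_\rho}y\varphi,\qquad
\langle z(0),f\rangle=\langle z_1,\varphi(\tau)\rangle+\int_0^\tau\!\!\int_{\Theta_\rho}y\varphi .
\]
Taking $f=0$ and an arbitrary datum for $\psi$ shows that $y$ vanishes at both $0$ and $\tau$. The two identities then show that $z(0)\perp E_\Lambda$. Moreover, for some $C_*\geq1$,
\[
\|h\|_{(0,\tau)\times\omega}+\|z(0)\|\leq e^{C_*\Lambda^\theta}\|z_1\| .
\]

We now use the Lebeau--Robbiano iteration, going backward in time from $z(T)=z^T$. Let $\Lambda_m=2^m$ for $m\geq m_0$. Stage $m$ consists of the above control, during a time $\Lambda_m^{\theta-1}$, followed by a time $4C_*\Lambda_m^{\theta-1}$ during which $h=0$ and $y=0$. As $z$ is orthogonal to $E_{\Lambda_m}$ during the second phase, stage $m$ multiplies its norm by at most $e^{-3C_*\Lambda_m^\theta}$. The control of stage $m+1$ thus has norm at most $e^{-C_*\Lambda_m^\theta}\|z^T\|$.

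The whole control has norm at most $Ce^{C_*\Lambda_{m_0}^\theta}\|z^T\|$, and the total duration is at most $C\Lambda_{m_0}^{\theta-1}$. Take the least admissible $m_0$ for which this last bound is at most $T$, and set $h=0$ on the remaining interval. By continuity, $y$ and $z$ vanish on that interval. Since $\theta/(1-\theta)=\beta$, we have $\Lambda_{m_0}^\theta\leq C(1+T^{-\beta})$, which gives the stated cost.

The exceptional values of $\rho$ come only from Proposition~\ref{prop:spec}, which involves neither $\omega$ nor $T$. We take for $\mathcal Z$ the union of these null sets over $\sigma=\pm1$ and over a countable family of intervals covering $I$. \qed

\subsection{Proof of Theorem \ref{thm:insens}}

Let $T_m=2^{-m}T$ and $\xi_m=\xi\one_{(T_{m+1},T_m)}$ for $m\geq0$. On $(T_{m+1},T)$, let $(y_m,z_m)$ solve the two equations of \eqref{FB}, with region $\Theta_\rho$, source $\xi_m$, no control, and $y_m(T_{m+1})=z_m(T)=0$. Then $\|z_m(T_{m+1})\|\leq C_T\|\xi_m\|_{L^2}$.

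We extend $(y_m,z_m)$ to $(0,T_{m+1})$ by Proposition~\ref{prop:main} with $\sigma=-1$. This gives a solution of \eqref{FB} on $(0,T)$, with source $\xi_m$ and a control $h_m$, such that $z_m(0)=0$ and
\[
\|h_m\|_{L^2}\leq C_T\exp\Big(\frac{2^\beta C-M}{T_m^\beta}\Big)\,\big\|e^{M/t^\beta}\xi\big\|_{L^2}.
\]
Here $C$ is the constant of Proposition~\ref{prop:main}. For $M=2^\beta C+1$, the series $h=\sum_mh_m$ converges in $L^2((0,T)\times\omega)$. By linearity and continuity, the solution of \eqref{FB} with data $(\xi,h)$ satisfies $z(0)=0$. No $h_m$ has any effect on $y$ after time $T_{m+1}$, so $y(T)$ is the same as for $h=0$. \qed

\subsection{Proof of Theorem \ref{thm:cascade}}

We may assume $T\leq1$. By (F1) and duality, a control of norm at most $e^{C/T}\|y^0\|$ on $(0,T/2)$ gives $y(T/2)=0$. Then $\|z(T/2)\|\leq e^{C/T}(\|y^0\|+\|z^0\|)$. On $(T/2,T)$, we apply Proposition~\ref{prop:main} with $\sigma=1$ and time reversed. \qed

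\subsection{Proof of Proposition \ref{prop:sharp}}

For an integer $k\geq1$, the function $g_k(x)=\sin(k|x|)/|x|$ satisfies $Ag_k=k^2g_k$, and its norm does not depend on $k$. Let $u_{k,\rho}=(k^2+A)^{-1}(\one_{\Theta_\rho}g_k)$. Solving the radial equation gives, for $|x|>\rho$,
\[
u_{k,\rho}(x)=\frac{\sinh k(\pi-|x|)}{2k^2|x|\sinh k\pi}\,\big(\cosh k\rho\,\sin k\rho-\sinh k\rho\,\cos k\rho\big).
\]
The last factor changes sign when $\rho$ moves between two consecutive positive multiples of $\pi/k$. By Baire's theorem, the set of $\rho$ such that $\|u_{k,\rho}\|_{\Omega\setminus\Theta_\rho}<e^{-k^3}$ for infinitely many $k$ is a dense $G_\delta$ subset of $(0,\pi)$.

Fix such a $\rho$, and let $k$ run through the corresponding integers. The function
\[
\psi_k(t)=e^{-k^2t}u_{k,\rho}-e^{-k^2T}e^{-(T-t)A}u_{k,\rho}
\]
solves $-\partial_t\psi_k+A\psi_k=\one_{\Theta_\rho}e^{-k^2t}g_k$, with $\psi_k(T)=0$. Its norm on $(0,T)\times(\Omega\setminus\Theta_\rho)$ is at most $Ce^{-k^2T}$. Every solution of \eqref{FB} with region $\Theta_\rho$ satisfies
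\[
\langle z(0),g_k\rangle=\int_0^T\!\!\int_\Omega(\xi+h\one_\omega)\,\psi_k .
\]
Suppose that every $\xi$ vanishing for $t<T/2$ can be insensitized from $\Omega\setminus\Theta_\rho$. Then $e^{k^2T}\iint\xi\psi_k$ is bounded for each such $\xi$. The uniform boundedness principle gives $\|\psi_k\|_{(T/2,T)\times\Omega}\leq Ce^{-k^2T}$.

On the other hand, $\langle u_{k,\rho},g_k\rangle=\|g_k\|_{\Theta_\rho}^2/(2k^2)\geq ck^{-2}$. So the same norm is at least $ck^{-3}e^{-k^2T/2}$ for large $k$, a contradiction. \qed

\end{document}
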